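\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Liouville theorems in a half-space]{Liouville theorems for concave elliptic equations in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Liouville theorem of Savin type in a half-space for every concave elliptic equation, assuming neither convexity of the solution nor uniform ellipticity. It covers the $k$-Hessian equations and the complex Monge--Amp\`ere equation. We also obtain a Bernstein type theorem for special Lagrangian graphs of critical phase over a half-space.
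\end{abstract}

\maketitle

{\small {\bf Keywords}: Liouville theorem, half-space, $k$-Hessian equation, complex Monge--Amp\`ere equation.

{\bf MSC}: Primary 35J60, Secondary 35B53, 32W20.}

\section{Introduction}

Let $n\geq 2$ and $H=\{x=(x',x_n)\in\R^n: x_n>0\}$. We study the Liouville property of the Dirichlet problem
\begin{equation}\label{eq}
F(D^2u)=0\quad\mbox{in } H,\qquad u(x',0)=q(x'),
\end{equation}
where $q$ is a quadratic polynomial. This is the problem obtained by blowing up a solution at a boundary point. The question is whether $u$ must also be a quadratic polynomial. We consider the following class of operators.

\begin{definition}
A $C^1$ function $F$ on the space of symmetric $n\times n$ matrices is a concave elliptic operator if it is concave and $DF(A)$ is positive definite for every $A$.
\end{definition}

No uniformity is required. Suppose that $\mathcal S$ is a closed convex set of symmetric matrices with smooth boundary and positive definite inner normals. Then the equation $D^2u\in\partial\mathcal S$ belongs to this class, with
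$$F(A)=\max\{t: A-tI\in\mathcal S\}.$$
One example is the $k$-Hessian equation
\begin{equation}\label{sk}
\sigma_k(D^2u)=1
\end{equation}
for $k$-convex functions, that is, functions with $\sigma_j(D^2u)>0$ for $1\leq j\leq k$. Another, in $\R^n=\mathbb C^m$, is the complex Monge--Amp\`ere equation
\begin{equation}\label{cma}
\det(u_{i\bar j})=1
\end{equation}
for plurisubharmonic functions. The real and complex Hessian quotient equations are included as well.

We recall what is known. In the whole space, Wang and Bao \cite{WB} proved that a $k$-convex solution of \eqref{sk} comparable to $|x|^2$ at infinity is quadratic, and Hu and Jiao \cite{HJ} removed the upper bound. The two-sided theorem for \eqref{cma}, which answers a question of Sz\'ekelyhidi, was recently proved by Chu and Liu \cite{CL} and by Hu and Sheng \cite{HS}.

In a half-space, the basic result is due to Savin \cite{S1,S2} and comes from his boundary regularity theory for the real Monge--Amp\`ere equation. It states that a convex solution of $\det D^2u=1$ with $q=|x'|^2/2$ and $u=O(|x|^{3-\delta})$ for some $\delta>0$ is quadratic. Jia and Ma \cite{JM} treated convex solutions of \eqref{sk} with quadratic growth; see also Zhou \cite{Z} for $k=2$. The preprint \cite{Half} needs no growth condition for \eqref{sk}, but assumes $D^2u\geq-AI$ with $A$ below a sharp threshold.

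This leaves the problem of whether a theorem of Savin type holds for \eqref{sk} with general $k$ in the natural class of $k$-convex solutions, and whether it holds for \eqref{cma}. To our knowledge neither was known. We prove such a theorem for all concave elliptic operators, under the following growth condition.

\begin{definition}
A quadratic polynomial $P$ is a $\mathcal C$-subsolution if for each unit vector $\xi$ there is $t>0$ with $F(D^2P+t\,\xi\otimes\xi)>0$. A function $u$ has admissible quadratic growth if, for some $\mathcal C$-subsolution $P$ and some $c>0$,
\begin{equation}\label{gro}
P(x)-c\leq u(x)\leq c(1+|x|^2)\quad\mbox{in } H.
\end{equation}
\end{definition}

This notion of subsolution comes from Guan \cite{G} and Sz\'ekelyhidi \cite{Sz}. Every quadratic solution is a $\mathcal C$-subsolution, so \eqref{gro} is necessary for a solution to be quadratic. Our first theorem says that it is sufficient.

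\begin{theorem}\label{main}
Let $F$ be any concave elliptic operator. A solution $u\in C^2(H)\cap C(\overline H)$ of \eqref{eq} is a quadratic polynomial if and only if it has admissible quadratic growth.
\end{theorem}

For \eqref{sk} one may take any $k$-convex $P$, and for \eqref{cma} any strictly plurisubharmonic $P$. The choice $P=b|x|^2$ gives the following.

\begin{corollary}
Let $u\in C^2(H)\cap C(\overline H)$ be a $k$-convex solution of \eqref{sk}, or a plurisubharmonic solution of \eqref{cma}, with quadratic boundary values. If $b|x|^2-c\leq u\leq c(1+|x|^2)$ for some $b,c>0$, then $u$ is a quadratic polynomial.
\end{corollary}

For equations that depend only on the eigenvalues of $D^2u$, condition \eqref{gro} can be replaced by linear growth of the gradient.

\begin{theorem}\label{main1}
Let $F$ be a smooth concave elliptic operator that is invariant under orthogonal conjugation. Then every solution $u\in C^4(H)\cap C^2(\overline H)$ of \eqref{eq} with $|Du|\leq c(1+|x|)$ is a quadratic polynomial.
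\end{theorem}

For \eqref{sk}, it follows that positivity of the lower bound is needed only in the tangential directions.

\begin{corollary}\label{cor}
Let $2\leq k\leq n$, and let $u\in C^4(H)\cap C^2(\overline H)$ be a $k$-convex solution of \eqref{sk} with quadratic boundary values. Suppose that
$$p(x')-c(1+x_n^2)\leq u(x)\leq c(1+|x|^2)$$
for some $(k-1)$-convex quadratic form $p$ on $\R^{n-1}$. Then $u$ is a quadratic polynomial.
\end{corollary}

Savin's example \cite{S2} shows that the growth assumptions cannot simply be dropped.

\begin{example}
For $2\leq k\leq n$, the function
$$u=\frac{x_1^2}{2(1+x_n)}+\frac{(1+x_n)^3}{6}+\frac12\sum_{i=2}^{k-1}x_i^2$$
is a $k$-convex solution of \eqref{sk} in $H$ with quadratic boundary values. It is not a polynomial.
\end{example}

Our proofs do not decide whether an upper bound on $u$ is enough by itself, as it is for $k=n$.

\begin{conjecture}
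Corollary \ref{cor} remains true without the lower bound on $u$.
\end{conjecture}

Theorem \ref{main1} has a geometric application. The graph $(x,Du(x))$ is special Lagrangian when
\begin{equation}\label{slag}
\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta
\end{equation}
for a constant $\Theta$. Yuan \cite{Y} showed that the set $\{A:\sum_i\arctan\lambda_i(A)\geq\Theta\}$ is convex for $\Theta\geq(n-2)\pi/2$. Replacing $u$ by $-u$ if necessary, we obtain a Bernstein type theorem that includes the critical phase.

\begin{corollary}
Let $u\in C^4(H)\cap C^2(\overline H)$ solve \eqref{slag} with $|\Theta|\geq(n-2)\pi/2$ and have quadratic boundary values. If $|Du|\leq c(1+|x|)$, then the graph of $Du$ is a half-plane.
\end{corollary}

Interior Hessian estimates fail for the equations in Theorem \ref{main}, and the general operator has no symmetry with which to control third derivatives. We work instead with second differences of $u$, which are subsolutions of the linearized equation. The main step, Lemma \ref{key}, shows that such a subsolution is bounded once it is bounded on $\partial H$, is bounded in the mean, and grows at most quadratically. It needs no bound on $Du$. The boundary barriers follow Caffarelli, Nirenberg and Spruck \cite{CNS} and Guan \cite{G}. For Theorem \ref{main1} we replace Lemma \ref{key} by a Pogorelov type estimate, using the computation of Chou and Wang \cite{CW} and Sheng, Urbas and Wang \cite{SUW}.

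\section{The proof of Theorem \ref{main}}

We write $B_R^+=B_R\cap H$, $S_R^+=\partial B_R\cap\overline H$, $A\cdot B=\operatorname{tr}(AB)$, and
$$w(x)=u(x)-q(x'),\qquad \delta_z^2u(x)=u(x+z)+u(x-z)-2u(x).$$
A vector $z$ is tangential if $z_n=0$. Constants $C$ may depend on $F$ and $u$, but not on $x$, $z$ or $R$.

Throughout this section, $u\in C^2(H)\cap C(\overline H)$ solves \eqref{eq} and satisfies
\begin{equation}\label{weak}
u\geq P-c(1+x_n^2)
\end{equation}
for a $\mathcal C$-subsolution $P$. This is weaker than the lower bound in \eqref{gro}. Put
$$a(x)=\frac{DF(D^2u(x))}{\operatorname{tr}DF(D^2u(x))},\qquad Lv=a\cdot D^2v,$$
and let $\lambda(x)>0$ be the least eigenvalue of $a(x)$. By concavity,
\begin{equation}\label{conc}
a(x)\cdot(B-D^2u(x))\geq0\quad\mbox{whenever } F(B)\geq0.
\end{equation}
In particular $L\big(u(\cdot+z)-u\big)\geq0$ and $L\delta_z^2u\geq0$ where these are defined.

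By the monotonicity of $F$ and the compactness of the unit sphere, there are $\varepsilon,T>0$ such that
\begin{equation}\label{eT}
F(D^2P-4\varepsilon I+T\xi\otimes\xi)\geq0\quad\mbox{for all } |\xi|=1.
\end{equation}
Set
$$\varphi=u-P+c+\varepsilon|x|^2.$$
We insert \eqref{eT} into \eqref{conc}, taking for $\xi$ an eigenvector of $a(x)$ with eigenvalue $\lambda(x)$. Since $\operatorname{tr}a=1$, this gives
\begin{equation}\label{Lphi}
L\varphi\leq T\lambda-2\varepsilon.
\end{equation}
Because $a^{nn}\geq\lambda$, the function
$$b_R=\varphi-\frac T2x_n^2+\Big(c+\frac T2\Big)Rx_n$$
satisfies
\begin{equation}\label{bR}
Lb_R\leq0,\qquad b_R\geq\varepsilon|x|^2\qquad\mbox{in } B_R^+.
\end{equation}

Let $\mathcal A$ be the class of nonnegative $h\in C(\overline H)$ that vanish on $\partial H$ and are $C^2$ with $Lh\geq0$ on $\{h>0\}$. Since $L|x|^2=2$, the weak maximum principle holds for $L$ on bounded open sets. Thus, if $h\in\mathcal A$, and $b\geq0$ satisfies $Lb\leq0$ in $B_R^+$ and $h\leq b$ on $S_R^+$, then $h\leq b$ in $B_R^+$.

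We begin with two estimates near the boundary.

\begin{lemma}\label{bdry}
Suppose that $|D_{x'}u|\leq C(1+|x|)$. Then
\begin{equation}\label{b1}
|w(x+z)-w(x)|\leq C|z|x_n\quad\mbox{for $x\in\overline H$ and tangential $z$},
\end{equation}
and
\begin{equation}\label{b2}
\delta_z^2u(x)\leq C|z|^2\quad\mbox{for $z\in\R^n$ and $x_n=|z|$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be tangential. Since $q(\cdot+z)-q$ is affine, the function $h=(w(\cdot+z)-w)_+$ belongs to $\mathcal A$. It is at most $C|z|(1+|z|+|x|)$. By \eqref{bR},
$$h\leq\frac{C|z|(1+|z|+R)}{\varepsilon R^2}\,b_R\quad\mbox{in } B_R^+.$$
At a fixed point, $b_R/R\to(c+T/2)x_n$ as $R\to\infty$. Hence $h\leq C|z|x_n$. Using also $-z$, we get \eqref{b1}.

For \eqref{b2}, write $x=(y,t)$ with $t=|z|$, and put $s=|z_n|$ and $f(\tau)=w(y,\tau)$. By \eqref{b1},
\begin{equation}\label{red}
\delta_z^2u(x)\leq f(t+s)+f(t-s)-2f(t)+C|z|^2.
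\end{equation}
We may assume $s>0$. Let $\ell$ be the affine function that agrees with $f$ at $t\pm s$. Let $P_0$ be the homogeneous quadratic part of $P$, and define
$$\Psi(X)=P_0(X)-P_0(X',0)-2\varepsilon|X|^2+\frac T2X_n^2.$$
Restricting \eqref{weak} to $\partial H$ shows that $D^2q\geq D^2_{x'}P$. Therefore \eqref{eT}, with $\xi=e_n$, gives $F(D^2(q+\Psi))\geq0$. By \eqref{conc}, the function
$$v(X)=w(X)-\Psi(X'-y,X_n)-\ell(X_n)$$
satisfies $Lv\leq0$ in the slab $|X_n-t|<s$.

The form $P_0(X)-P_0(X',0)$ is divisible by $X_n$. Thus \eqref{b1} and the Cauchy--Schwarz inequality give
$$v(X)\geq f(X_n)-\ell(X_n)+\varepsilon|X'-y|^2-CX_n^2.$$
So $v\to+\infty$ as $|X'|\to\infty$ in the slab, and $v\geq-C|z|^2$ on its two faces. The maximum principle yields $v(y,t)\geq-C|z|^2$, and hence $\ell(t)-f(t)\leq C|z|^2$. Together with \eqref{red}, this proves \eqref{b2}.
\end{proof}

The next lemma reduces our theorems to an upper bound for the Hessian.

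\begin{lemma}\label{end}
If \eqref{b1} holds and $D^2u\leq CI$ in $H$, then $u$ is a quadratic polynomial.
\end{lemma}

\begin{proof}
Fix a matrix $A_0$ with $F(A_0)=0$, and put $a_0=DF(A_0)>0$. By concavity,
\begin{equation}\label{a0}
a_0\cdot(D^2u-A_0)\geq0.
\end{equation}
With the upper bound, this shows that $D^2u$ is bounded.

For tangential $z$, the function $h=w(\cdot+z)-w$ vanishes on $\partial H$ and solves
$$\Big(\int_0^1DF\big(D^2u+\tau D^2h\big)\,d\tau\Big)\cdot D^2h=0.$$
This equation is uniformly elliptic, since $DF$ is evaluated on a compact set. Krylov's boundary estimate \cite[Theorem 9.31]{GT} gives $\alpha>0$ such that
$$\operatorname*{osc}_{B_r^+}\frac h{x_n}\leq C\Big(\frac rR\Big)^\alpha\operatorname*{osc}_{B_R^+}\frac h{x_n}\qquad\mbox{for } r\leq R.$$
By \eqref{b1}, $h/x_n$ is bounded. Letting $R\to\infty$, we find $h=\gamma(z)x_n$ for a number $\gamma(z)$.

The function $\gamma$ is additive and continuous, hence linear. Thus
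$$u(x)=q(x')+\gamma(x')x_n+w(0,x_n).$$
All entries of $D^2u$ other than $u_{nn}$ are constant. Since $F$ is strictly increasing in that entry, $u_{nn}$ is constant too.
\end{proof}

We now recall the $W^{2,\epsilon}$ estimate of Lin \cite{Lin}, in the one-sided form of \cite[Lemma 7.8]{CC} and \cite[Proposition 3.1]{ASS}. There are $p_0,C>0$, depending only on $n$ and $a_0$, with the following property. If $a_0\cdot D^2v\geq0$ and $|v|\leq N$ in $B_{2\rho}(y)$, then for all $t>0$,
\begin{equation}\label{lin}
\Big|\Big\{x\in B_\rho(y):\sup_{0<|z|\leq\rho}\frac{\delta_z^2v(x)}{|z|^2}>t\Big\}\Big|\leq C\rho^n\Big(\frac N{\rho^2t}\Big)^{p_0}.
\end{equation}
It shows that the second differences of $u$ are bounded in the mean.

\begin{lemma}\label{mean}
Suppose that \eqref{gro} holds, and fix $0<p<\min\{p_0,1/2\}$. For $z\in\R^n$, let $E_z=\{x\in H: x\pm z\in\overline H\}$. Then
$$\int_{B_R^+\cap E_z}(\delta_z^2u)_+^p\leq C|z|^{2p}R^n\qquad\mbox{for } R\geq\max\{1,|z|\}.$$
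\end{lemma}

\begin{proof}
Cover $B_R^+$ with bounded overlap by balls $B_\rho(y)$, where $y\in B_R^+$ and $\rho=y_n/4$. On each of them,
$$\int_{B_\rho(y)\cap E_z}(\delta_z^2u)_+^p\leq C|z|^{2p}\rho^n\Big(\frac R\rho\Big)^{2p}.$$
For $|z|\leq\rho$, this follows from \eqref{a0} and \eqref{lin}, applied to $v=u-\frac12\langle A_0x,x\rangle$ with $N=CR^2$. For $|z|>\rho$, it follows from $|\delta_z^2u|\leq CR^2$. Summing over the balls bounds the integral in the lemma by
$$C|z|^{2p}\int_{B_{2R}^+}\Big(\frac R{x_n}\Big)^{2p}dx\leq C|z|^{2p}R^n,$$
because $2p<1$.
\end{proof}

The following key lemma converts a bound in the mean into a pointwise bound.

\begin{lemma}\label{key}
Suppose that \eqref{gro} holds. Let $h\in\mathcal A$ satisfy $h=O(|x|^2)$ at infinity, and suppose that, for some $p,\Lambda>0$,
$$\int_{B_R^+}h^p\leq\Lambda^pR^n\quad\mbox{for all large } R.$$
Then $h\leq C\Lambda$ in $H$, where $C$ is independent of $h$ and $\Lambda$.
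\end{lemma}

\begin{proof}
By \eqref{gro}, there is $K$ such that
\begin{equation}\label{two}
\varphi\geq\varepsilon|x|^2\quad\mbox{in }\overline H,\qquad\varphi\leq K|x|^2\quad\mbox{for } |x|\geq1.
\end{equation}
Hence
$$m(R)=\max_{S_R^+}\frac h\varphi$$
is bounded for $R\geq1$. Fix a smooth function $\chi\geq0$ such that $D^2\chi\leq\varepsilon I$, $\chi=0$ on $B_{1/2}$, and $\chi$ equals a constant $\eta>0$ on $\partial B_1$. Put $\theta=(1+\eta/K)^{-1}<1$. We claim that for every large $R$,
\begin{equation}\label{alt}
\mbox{either}\quad m(R/2)\leq\frac{1+\theta}2\,m(R),\quad\mbox{or}\quad h\leq C\Lambda\ \mbox{ in } B_R^+.
\end{equation}

Write $M=m(R)$. If $M=0$, then $h=0$ in $B_R^+$ by the maximum principle. So assume $M>0$, and consider
$$g(x)=\frac{h(x)}M-\theta\big(\varphi(x)+R^2\chi(x/R)\big).$$
On $S_R^+$ we have $h/M\leq\varphi\leq\theta(\varphi+\eta R^2)$ by \eqref{two}. On $\partial H$ we have $h=0$. Thus $g\leq0$ on $\partial B_R^+$. Define $\mu\geq0$ by
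$$\mu R^2=\sup_{B_R^+}g_+.$$
On $S_{R/2}^+$ the cut-off vanishes and $\varphi\geq\varepsilon R^2/4$. Therefore
$$m(R/2)\leq\Big(\theta+\frac{4\mu}\varepsilon\Big)M.$$
This gives the first alternative in \eqref{alt} if $\mu\leq\mu_0:=\varepsilon(1-\theta)/8$.

Suppose now that $\mu>\mu_0$. For each vector $\zeta$ with $|\zeta|<\mu R/4$, the function $g-\langle\zeta,x\rangle$ attains its maximum over $\overline{B_R^+}$ at a point where $g>\mu R^2/2$. Such a point is interior, and $h>0$ there. Hence $Dg$ maps the set
$$\Gamma=\{x\in B_R^+: g(x)>\mu R^2/2,\ D^2g(x)\leq0\}$$
onto a set containing $B_{\mu R/4}$. On $\Gamma$, the inequalities $Lh\geq0$ and \eqref{Lphi} give
$$\lambda\operatorname{tr}(-D^2g)\leq-Lg\leq\theta(T\lambda-2\varepsilon+\varepsilon)\leq T\lambda.$$
Dividing by $\lambda$, we obtain $0\leq-D^2g\leq TI$ on $\Gamma$. Also $h>M\mu R^2/2$ on $\Gamma$. By the area formula and Chebyshev's inequality,
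$$|B_{\mu R/4}|\leq T^n|\Gamma|\leq T^n\Big(\frac{2\Lambda}{M\mu R^2}\Big)^pR^n.$$
Since $\mu>\mu_0$, it follows that $MR^2\leq C\Lambda$. Then $h\leq KMR^2\leq C\Lambda$ on $S_R^+$, and hence in $B_R^+$. This proves \eqref{alt}.

If the second alternative holds for arbitrarily large $R$, the lemma follows. Otherwise the first holds for all large $R$, and for such $R$,
$$m(R)\leq\Big(\frac{1+\theta}2\Big)^jm(2^jR)\to0\quad\mbox{as } j\to\infty.$$
In this case $h\equiv0$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A quadratic solution satisfies \eqref{gro} with $P=u$. Conversely, assume \eqref{gro}.

First let $z$ be tangential. Then $\delta_z^2q$ is a constant of size at most $C|z|^2$, and
$$h=(\delta_z^2u-\delta_z^2q)_+$$
belongs to $\mathcal A$ and grows at most quadratically. By Lemma \ref{mean}, we can apply Lemma \ref{key} with $\Lambda=C|z|^2$. Thus $\delta_z^2u\leq C|z|^2$, and so $D^2_{x'}u\leq CI$.

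Consequently $u-C|x'|^2$ is concave on each horizontal hyperplane. Its absolute value is at most $C(1+|x|)^2$ on the horizontal ball of radius $1+|x|$ about $x$. Hence $|D_{x'}u(x)|\leq C(1+|x|)$, and Lemma \ref{bdry} applies.

Now let $z\neq0$ be arbitrary, and let $C_1$ be the constant in \eqref{b2}. Define
$$h=(\delta_z^2u-C_1|z|^2)_+\quad\mbox{for } x_n\geq|z|,\qquad h=0\quad\mbox{for } 0\leq x_n\leq|z|.$$
By \eqref{b2}, $h$ is continuous, so $h\in\mathcal A$. Lemmas \ref{mean} and \ref{key} give $\delta_z^2u\leq C|z|^2$ for $x_n\geq|z|$, with $C$ independent of $z$. Letting $z\to0$, we obtain $D^2u\leq CI$ in $H$. Lemma \ref{end} completes the proof.
\end{proof}

\section{The proof of Theorem \ref{main1}}

In this section $F$ is smooth and invariant under orthogonal conjugation. We first prove a Pogorelov type estimate, in which the weight need not vanish on the whole boundary.

\begin{lemma}\label{pog}
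Let $\Omega$ be a bounded open set, and let $u\in C^4(\Omega)\cap C^2(\overline\Omega)$ solve $F(D^2u)=0$. Let $\rho\in C^2(\overline\Omega)$ satisfy
$$0<\rho\leq K,\qquad L\rho\geq0,\qquad|Du|+|D\rho|\leq K\qquad\mbox{in }\Omega.$$
Suppose that $D^2u\leq KI$ at the points of $\partial\Omega$ where $\rho>0$. Then $\rho^8D^2u\leq C(n,K)I$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $\beta=1/(4K^2)$, and consider
$$\Phi(x,\xi)=\rho^8e^{\beta|Du|^2/2}u_{\xi\xi}\quad\mbox{on }\overline\Omega\times\mathbb S^{n-1}.$$
It suffices to bound a positive maximum attained at an interior point $x_0$. Rotate the coordinates so that $\xi=e_1$ and $D^2u(x_0)$ is diagonal, with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ and $\lambda_1>0$. Then $a(x_0)$ is diagonal, with entries $0<a_1\leq\dots\leq a_n$. Set $S=\sum_ia_i\lambda_i^2>0$.

Differentiating $\log\Phi$ at $x_0$, and using $Lu_j=0$ and $L\rho\geq0$, we have
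\begin{equation}\label{first}
\frac{u_{11i}}{\lambda_1}+\frac{8\rho_i}\rho+\beta\lambda_iu_i=0
\end{equation}
and
\begin{equation}\label{second}
0\geq\frac{Lu_{11}}{\lambda_1}-\sum_ia_i\Big(\frac{u_{11i}^2}{\lambda_1^2}+\frac{8\rho_i^2}{\rho^2}\Big)+\beta S.
\end{equation}
Let $J=\{i: a_i\geq6a_1,\ \lambda_i\geq-\lambda_1/3\}$. Note that $\lambda_i<\lambda_1$ for $i\in J$. We differentiate the equation twice and use the standard formula for the second derivatives of a concave function of the eigenvalues (see \cite{SUW}). This gives
\begin{equation}\label{third}
\frac{Lu_{11}}{\lambda_1}\geq\frac2{\lambda_1}\sum_{i\in J}\frac{a_i-a_1}{\lambda_1-\lambda_i}u_{11i}^2\geq\frac54\sum_{i\in J}a_i\frac{u_{11i}^2}{\lambda_1^2}.
\end{equation}
For $i\in J$, we use \eqref{first} to eliminate $\rho_i$:
$$\frac{8\rho_i^2}{\rho^2}\leq\frac{u_{11i}^2}{4\lambda_1^2}+\frac14\beta^2K^2\lambda_i^2.$$
For $i\notin J$, we use it to eliminate $u_{11i}$:
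$$\frac{u_{11i}^2}{\lambda_1^2}+\frac{8\rho_i^2}{\rho^2}\leq\frac{136K^2}{\rho^2}+2\beta^2K^2\lambda_i^2.$$
If $i\notin J$, then $a_i<6a_1$ or $\lambda_1^2<9\lambda_i^2$. In either case $a_i\leq9S/\lambda_1^2$. Inserting these inequalities and \eqref{third} into \eqref{second}, we get
$$0\geq\Big(\beta-2\beta^2K^2-\frac{C(n)K^2}{\rho^2\lambda_1^2}\Big)S=\Big(\frac\beta2-\frac{C(n)K^2}{\rho^2\lambda_1^2}\Big)S.$$
Thus $\rho\lambda_1\leq C(n,K)$ at $x_0$, which bounds $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Q$ be the second order Taylor polynomial of $u$ at the origin. It solves \eqref{eq}, so it is a $\mathcal C$-subsolution. By \eqref{eT} applied to $Q$, so is $P=Q-\delta|x|^2$ for small $\delta>0$. The gradient bound gives
$$u\geq Q-C(1+|x|)x_n\geq P-C(1+x_n^2).$$
Hence \eqref{weak} holds, and we may use \eqref{bR} and Lemmas \ref{bdry} and \ref{end}. Letting $z\to0$ in \eqref{b2}, we obtain $D^2u\leq CI$ on $\partial H$.

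For $R\geq1$, define
$$u_R(y)=\frac{u(Ry)}{R^2},\qquad\rho_R(y)=\frac\varepsilon2-\frac{b_R(Ry)}{R^2},\qquad\Omega_R=\{y\in B_1^+:\rho_R(y)>0\}.$$
By \eqref{bR}, $\rho_R$ is a subsolution of the equation linearized at $u_R$, it is at most $\varepsilon/2$, and it is negative on $S_1^+$. The gradients of $u_R$ and $\rho_R$ are bounded in $B_1^+$ independently of $R$. Lemma \ref{pog} therefore gives
$$\rho_R^8D^2u_R\leq CI\quad\mbox{in }\Omega_R.$$
For fixed $x\in H$ we have $b_R(x)=O(R)$, so $\rho_R(x/R)\to\varepsilon/2$ as $R\to\infty$. Since $D^2u_R(x/R)=D^2u(x)$, we conclude that $D^2u\leq CI$ in $H$. The theorem follows from Lemma \ref{end}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We only need to check the gradient bound in Theorem \ref{main1}. For large $N_0$, the form $P=p+N_0x_n^2$ is $k$-convex, and \eqref{weak} holds after increasing $c$. Take $\varepsilon,T$ as in \eqref{eT}, and put $\widetilde P=P-2\varepsilon|x|^2+\frac T2x_n^2$.

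Fix $x=(y,t)\in H$, and let $\ell$ be the first order Taylor polynomial of $q$ at $y$. Put $R=N(1+|x|)$ and
$$v(X)=\ell(X')+\widetilde P(X'-y,X_n)-\Big(c+\frac T2\Big)RX_n.$$
Then $L(u-v)\leq0$ by \eqref{conc} and \eqref{eT}. On $\partial H$ we have $u\geq v$, because $D^2q\geq D^2p$. On $S_R^+$,
$$u-v\geq2\varepsilon R^2-C(1+|x|)R\geq0,$$
provided that $N$ is a large constant. Thus $u(x)\geq v(x)$, which gives $w(x)\geq-C(1+|x|)x_n$.

For the opposite bound, note that $\Delta u>0$. So $w+CX_n^2$ is subharmonic and vanishes on $\partial H$. It is at most $CR^2$ on the half-ball of radius $R$ centered at $(y,0)$. The harmonic function
$$|X'-y|^2-(n-1)X_n^2+nRX_n$$
is nonnegative on the flat boundary of this half-ball and at least $R^2$ on the curved boundary. Comparison with a constant multiple of it gives $w(x)\leq C(1+|x|)x_n$.

It follows that the oscillation of $u$ on $B_{x_n/2}(x)$ is at most $C(1+|x|)x_n$. The interior gradient estimate of Trudinger \cite{T} and Chou and Wang \cite{CW} states that a $k$-convex solution of \eqref{sk} in $B_r(x)$ satisfies
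$$|Du(x)|\leq C(n,k)\Big(r+\frac1r\operatorname*{osc}_{B_r(x)}u\Big).$$
Taking $r=x_n/2$, we get $|Du(x)|\leq C(1+|x|)$, and Theorem \ref{main1} applies.
\end{proof}

\end{document}
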